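\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainresult}[theorem]{Main Result}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bv}{\mathbf{v}}

\title[Approximation Spaces of Tensor Networks]{Approximation Spaces of Tensor Networks:\\ A Short Proof for Tensorized Univariate Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the approximation classes of tensorized univariate functions in the tensor train format. Ali and Nouy showed that three measures of complexity lead to quasi-normed linear spaces, ordered by a chain of continuous embeddings. We give a short, self-contained proof of this theorem under the same hypotheses and for all parameters.

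The proof needs no theory of tensor ranks. We write a network as a product of operators. One rank factorization of each factor compares the measures of complexity. One refinement equation then bounds the complexity of a sum for all measures at once.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Approximation of Functions}
An approximation tool can be studied through the classes of functions that it approximates with a given rate. For splines and wavelets these classes are linear spaces with a well-developed theory \cite{DL}. For networks even linearity requires an argument, since a sum of two cheap networks might be expensive. Gribonval, Kutyniok, Nielsen and Voigtlaender \cite{GKNV} treated this question for neural networks.

Ali and Nouy \cite{AN} answered it for tensor networks that act on the digits of a real variable. Their theorem underlies the Besov embeddings in \cite{AN2}. The journal version is \cite{ANj}, and the multivariate extension \cite{AN3} refers back to the univariate argument. We know of no different proof. Statement numbers and comparisons below refer to \cite{AN}.

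\subsection{Tensor Networks}
The operations we use are classical. Block-diagonal addition of tensor trains, and passing a matrix factor from one core to the next, are found in \cite{Os}. Our product of cores is a functional form of the strong Kronecker product, see \cite{BK}. Matrix refinement equations are standard for wavelets \cite{DaLa} and for weighted automata that compute real functions \cite{CK}. Related explicit cores represent polynomials \cite{Os2} and prolong a tensor train to a finer grid \cite{BK,MRS}. Describing approximation classes with a continuous parameter goes back to Peetre and Sparr \cite{PS}.

From \cite{AN} we keep the plan of bringing two networks to a common level before adding them. Sums of squared ranks also appear there, in the proof of Lemma 3.8 and as an alternative measure in Remark 3.10.

\subsection{Ranks of Functions vs.\ Ranks of Cores}
The proof in \cite{AN} works with the ranks of a \emph{function}. It describes minimal subspaces, derives admissibility conditions for neighboring ranks, and relates the ranks at different levels (Lemmas 2.6, 2.9, 2.11, 2.12, 2.27 and Corollary 2.13). The tensor train representation theorem leads from ranks back to networks. Sums are then estimated separately for each measure (Lemmas 3.6, 3.8 and 3.11--3.13). The number of parameters requires a splitting into six terms. The number of non-zero parameters requires a separate tensor train for each basis function, merged through doubled indices.

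We replace these steps by two observations about a single \emph{core}.
\begin{itemize}
\item A matrix of rank $k$ has at least $k^2$ entries, and at least $k$ of them are non-zero. This yields both non-trivial comparisons between the measures. It applies to any network, with no minimality or admissibility condition.
\item A basis $\varphi$ of the local space satisfies $\varphi=M\varphi$ for one fixed core $M$. The level of a network is therefore raised by appending copies of $M$, whatever the measure.
\end{itemize}

\subsection{Main Results}
Fix an integer $b\ge2$ and $0<p\le\infty$. Write $I_b=\{0,\dots,b-1\}$ and $L^p=L^p([0,1))$. As in \cite{AN}, let $S\subset L^p$ be a subspace of finite dimension $m\ge1$ that is \emph{closed under $b$-adic dilation}:
\[
g\in S,\ i\in I_b\quad\Longrightarrow\quad g\big((i+\cdot)/b\big)\in S.
\]
Fix any basis of $S$ and write it as a column $\varphi=(\varphi_1,\dots,\varphi_m)^T$.

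A \emph{core} of size $r\times s$ is a family $A=(A(i))_{i\in I_b}$ of real $r\times s$ matrices. A \emph{network} of level $d\ge1$ and widths $r_1,\dots,r_d\ge1$ is a tuple $\bv=(A_1,\dots,A_d,Z)$. Here $A_\nu$ is a core of size $r_{\nu-1}\times r_\nu$, with $r_0=1$, and $Z\in\R^{r_d\times m}$. The network represents the function $f$ given by
\begin{equation}\label{eq:tt}
f\Big(\sum_{\nu=1}^d i_\nu b^{-\nu}+b^{-d}y\Big)=A_1(i_1)\cdots A_d(i_d)\,Z\varphi(y),
\qquad i_\nu\in I_b,\ y\in[0,1).
\end{equation}
Let $\|\cdot\|_0$ count non-zero entries. The three measures of complexity of \cite{AN} are
\[
\cN(\bv)=\sum_{\nu=1}^d r_\nu,\qquad
\cC(\bv)=b\sum_{\nu=1}^d r_{\nu-1}r_\nu+mr_d,\qquad
\cS(\bv)=\sum_{\nu=1}^d\|A_\nu\|_0+\|Z\|_0 .
\]
For a measure $\cX$ and $f\ne0$, let $\cX(f)$ be the least value of $\cX(\bv)$ over all networks representing $f$, or $\infty$ if there is none. Set $\cX(0)=0$. Define
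\[
\Phi_n^{\cX}=\{g\in L^p:\cX(g)\le n\},\qquad E_n^{\cX}(f)=\inf_{g\in\Phi_n^{\cX}}\|f-g\|_p .
\]
For $\alpha>0$ and $0<q\le\infty$, the approximation class of $\cX$ consists of the $f\in L^p$ for which
\[
\|f\|_{\cX,\alpha,q}=\Big(\sum_{n\ge1}\big[n^\alpha E^{\cX}_{n-1}(f)\big]^q\frac1n\Big)^{1/q}
\]
is finite, where the right-hand side means $\sup_{n\ge1}n^\alpha E^{\cX}_{n-1}(f)$ if $q=\infty$. The classes of $\cN$, $\cC$ and $\cS$ are denoted by $N_q^\alpha(L^p)$, $C_q^\alpha(L^p)$ and $S_q^\alpha(L^p)$.

\begin{mainresult}[{\cite[Main Result 1.3]{AN}}]\label{main}
Let $\alpha>0$ and $0<p,q\le\infty$. Each of $N_q^\alpha(L^p)$, $C_q^\alpha(L^p)$ and $S_q^\alpha(L^p)$ is a quasi-normed linear space, and there are continuous embeddings
\[
C_q^\alpha(L^p)\hookrightarrow S_q^\alpha(L^p)\hookrightarrow N_q^\alpha(L^p)\hookrightarrow C_q^{\alpha/2}(L^p).
\]
\end{mainresult}

\subsection{Outline}
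Section~\ref{sec:tens} gives three rules for computing with cores. Section~\ref{sec:spaces} deduces Main Result~\ref{main} from them, and Section~\ref{sec:role} comments on what each rule does. The complete proof consists of Sections~\ref{sec:cores} and \ref{sec:measures}--\ref{sec:proof}, and it relies on no cited result. For completeness we also recover the companion statements of \cite{AN} on isometry, density and proximinality. Their proofs are standard and are placed in the appendices.

\section{Tensorization of Functions}\label{sec:tens}

\subsection{Cores as Operators}\label{sec:cores}
We tensorize one digit at a time.

\begin{definition}[Action of a Core]
A core $A$ of size $r\times s$ maps a column $g\in(L^p)^s$ to the column $Ag\in(L^p)^r$ defined by
\[
(Ag)\big((i+y)/b\big)=A(i)g(y),\qquad i\in I_b,\ y\in[0,1).
\]
\end{definition}

An ordinary matrix $R$ acts on columns pointwise. The compositions $RA$ and $AR$ are again cores, with matrices $RA(i)$ and $A(i)R$. Applying the definition $d$ times shows that \eqref{eq:tt} says
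\[
f=A_1\cdots A_d\,Z\varphi .
\]
This is a composition of maps, so we may place brackets freely. We write $A\oplus A'$ for the core with matrices $\operatorname{diag}(A(i),A'(i))$.

\begin{lemma}[Rules for Cores]\label{rules}\leavevmode
\begin{enumerate}
\item[(i)] A non-zero core $A$ of size $r\times s$ factors as $A=BR$, with a core $B$ of size $r\times k$ and a matrix $R\in\R^{k\times s}$, where $1\le k\le\|A\|_0$ and $k^2\le brs$.
\item[(ii)] There is a core $M$ of size $m\times m$ such that $\varphi=M\varphi$.
\item[(iii)] For columns $g,g'$ of matching lengths, $(A\oplus A')\binom{g}{g'}=\binom{Ag}{A'g'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Stack $A(0),\dots,A(b-1)$ into a $br\times s$ matrix and let $k$ be its rank. Then $1\le k\le\min\{br,s,\|A\|_0\}$. Write this matrix as a $br\times k$ matrix times a $k\times s$ matrix $R$, and cut the first factor into $b$ blocks $B(i)$.

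(ii) The entries of $\varphi((i+\cdot)/b)$ lie in $S$, so this column equals $M(i)\varphi$ for some matrix $M(i)$.

(iii) This is block multiplication.
\end{proof}

\subsection{Lebesgue Spaces and Tensor Subspaces}
For $0\le j<b^d$, let $f_{d,j}=f(b^{-d}(j+\cdot))$ be the $j$-th rescaled piece of $f$, and let $j_1,\dots,j_d$ be the digits of $j$ in base $b$. Let $V_d$ be the space of all $f\in L^p$ whose $b^d$ pieces $f_{d,j}$ lie in $S$. We give $\R^{I_b}$ the $L^p$-(quasi-)norm of the uniform probability measure and denote its standard basis by $(\delta_i)$. The following facts are Main Results 1.1 and 1.2 of \cite{AN}. Our proof of Main Result~\ref{main} does not use them.

\begin{proposition}[Isometry, Hierarchy and Density]\label{basic}\leavevmode
\begin{enumerate}
\item[(i)] The map $f\mapsto\sum_j\delta_{j_1}\otimes\dots\otimes\delta_{j_d}\otimes f_{d,j}$ is a linear isometry from $L^p$ onto $(\R^{I_b})^{\otimes d}\otimes L^p$, equipped with the $L^p$-(quasi-)norm of the product measure. The latter is a reasonable (quasi-)crossnorm.
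\item[(ii)] We have $S=V_0\subset V_1\subset\cdots$, so $\bigcup_dV_d$ is a linear space. It is dense in $L^p$ if $1\in S$ and $p<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
See Appendix~\ref{appA}.
\end{proof}

\section{Tensor Networks and Their Approximation Spaces}\label{sec:spaces}

We first compare the measures of complexity, then estimate sums, and finally pass to the approximation classes.

\subsection{Measures of Complexity}\label{sec:measures}
We use the auxiliary measure
\[
\cQ(\bv)=\sum_{\nu=1}^d r_\nu^2,
\]
extended to functions in the same way as the other three.

\begin{proposition}[Comparing Complexities]\label{compare}
For every $f\in L^p$,
\[
\cN(f)\le\cS(f)\le\cC(f)
\qquad\text{and}\qquad
\cQ(f)\le\cC(f)\le(b+m)\,\cQ(f)\le(b+m)\,\cN(f)^2 .
\]
\end{proposition}

\begin{proof}
We may assume that $f\ne0$ and that $f$ has a network. Let $\bv$ be any such network. Its cores are non-zero, so we can factor each as $A_\nu=B_\nu R_\nu$ by Lemma~\ref{rules}(i). Moving the brackets gives
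\begin{equation}\label{eq:brackets}
f=B_1\,(R_1B_2)\cdots(R_{d-1}B_d)\,(R_dZ)\,\varphi .
\end{equation}
The widths $k_\nu$ of this network satisfy $k_\nu\le\|A_\nu\|_0$ and $k_\nu^2\le br_{\nu-1}r_\nu$. Summing over $\nu$ yields
\[
\cN(f)\le\cS(\bv),\qquad \cQ(f)\le\cC(\bv).
\]
The other inequalities hold for $\bv$ itself. Clearly $\cS(\bv)\le\cC(\bv)$ and $\cQ(\bv)\le\cN(\bv)^2$. Since $r_0\le r_d$, the Cauchy--Schwarz inequality gives $\sum_\nu r_{\nu-1}r_\nu\le\cQ(\bv)$, and hence $\cC(\bv)\le(b+m)\cQ(\bv)$. Now minimize over $\bv$.
\end{proof}

\subsection{Complexity of a Sum}

\begin{proposition}[Sums]\label{sums}
Let $c=5bm^2(b+m)$. For $\cX\in\{\cN,\cS,\cQ,\cC\}$ and $f,f'\in L^p$,
\[
\cX(f+f')\le c\,\max\{\cX(f),\cX(f')\}.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{compare}, $\cQ\le\cC\le(b+m)\cQ$ on functions. It therefore suffices to treat $\cX\in\{\cN,\cS,\cQ\}$ with the constant $5bm^2$. We may assume that $f,f'\ne0$ and that $n=\max\{\cX(f),\cX(f')\}$ is finite. Choose networks $\bv$ for $f$ and $\bv'$ for $f'$, both of complexity at most $n$, with levels $d\le d'$, say. Every core of $\bv'$ contributes at least $1$ to $\cX(\bv')$, so $d'\le n$.

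If $d<d'$, we use $\varphi=M\varphi$ to write $f$ at level $d'$:
\begin{equation}\label{eq:pad}
f=A_1\cdots A_d\,(ZM)\underbrace{M\cdots M}_{d'-d-1}\,\mathrm{Id}_m\,\varphi .
\end{equation}
There are at most $n$ new widths, all equal to $m$, so $\cN$ and $\cQ$ grow by at most $m^2n$. For $\cS$, a non-zero row of $ZM(i)$ has $m$ entries and requires a non-zero row of $Z$. Hence $\|ZM\|_0\le bm\|Z\|_0$. Each of the $d'-d\le n$ factors $M,\dots,M,\mathrm{Id}_m$ has at most $bm^2$ entries. In all three cases, \eqref{eq:pad} has complexity at most $bmn+bm^2n\le2bm^2n$.

We may thus assume that $d=d'$, $\cX(\bv)\le2bm^2n$ and $\cX(\bv')\le n$. By Lemma~\ref{rules}(iii),
\begin{equation}\label{eq:sum}
f+f'=\begin{pmatrix}A_1&A_1'\end{pmatrix}(A_2\oplus A_2')\cdots(A_d\oplus A_d')\begin{pmatrix}Z\\ Z'\end{pmatrix}\varphi ,
\end{equation}
where the first core is $\begin{pmatrix}1&1\end{pmatrix}(A_1\oplus A_1')$. In this network the widths add, and so do the numbers of non-zero entries. Using $(r+r')^2\le2r^2+2(r')^2$ in the case of $\cQ$, we obtain
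\[
\cX(f+f')\le2\cX(\bv)+2\cX(\bv')\le(4bm^2+2)n\le5bm^2n .\qedhere
\]
\end{proof}

\subsection{Approximation Spaces of Tensor Networks}\label{sec:proof}
What remains is a change of variables.

\begin{proof}[Proof of Main Result~\ref{main}]
Let $\cX\in\{\cN,\cC,\cS\}$. For $t>0$ set
\[
e_{\cX}(f,t)=\inf\{\|f-g\|_p:\cX(g)<t\},\qquad
[f]_{\cX,\alpha}=\big\|t^\alpha e_{\cX}(f,t)\big\|_{L^q((0,\infty),\,dt/t)} .
\]
For $n-1<t\le n$ we have $e_{\cX}(f,t)=E^{\cX}_{n-1}(f)$. If $q=\infty$, this gives $[f]_{\cX,\alpha}=\|f\|_{\cX,\alpha,q}$. If $q<\infty$, the ratio of $\int_{n-1}^nt^{\alpha q-1}\,dt$ to $n^{\alpha q-1}$ is positive and finite for every $n\ge1$, and it tends to $1$. So the two quantities are equivalent, with constants depending only on $\alpha$ and $q$.

\emph{Quasi-norm.} We have $\|f\|_{\cX,\alpha,q}\ge E_0^{\cX}(f)=\|f\|_p$, which gives definiteness. Scaling $Z$ shows that $\cX(ag)=\cX(g)$ for $a\ne0$, which gives homogeneity. Let $\kappa_p=\max\{1,2^{1/p-1}\}$ be the constant in the quasi-triangle inequality of $L^p$. By Proposition~\ref{sums},
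\[
e_{\cX}(f+f',ct)\le\kappa_p\big(e_{\cX}(f,t)+e_{\cX}(f',t)\big).
\]
The measure $dt/t$ is invariant under $t\mapsto ct$, and so
\[
[f+f']_{\cX,\alpha}\le c^\alpha\kappa_p\kappa_q\big([f]_{\cX,\alpha}+[f']_{\cX,\alpha}\big).
\]
Hence each class is a quasi-normed linear space.

\emph{Embeddings.} By Proposition~\ref{compare},
\[
e_{\cC}\big(f,(b+m)t^2\big)\le e_{\cN}(f,t)\le e_{\cS}(f,t)\le e_{\cC}(f,t).
\]
Multiply by $t^\alpha$, take the $L^q(dt/t)$-(quasi-)norm, and substitute $u=(b+m)t^2$ in the first term. The result is
\[
2^{-1/q}(b+m)^{-\alpha/2}\,[f]_{\cC,\alpha/2}\le[f]_{\cN,\alpha}\le[f]_{\cS,\alpha}\le[f]_{\cC,\alpha}.\qedhere
\]
\end{proof}

\subsection{Properties of the Approximation Tools}
We record the properties that \cite[Theorem 3.17]{AN} lists for the sets $\Phi_n^{\cX}$. The last two are stated there for $p\ge1$.

\begin{theorem}[Properties (P1)--(P6)]\label{props}
Let $0<p\le\infty$, $\cX\in\{\cN,\cC,\cS\}$ and $\Phi_n=\Phi_n^{\cX}$. Then:
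\begin{enumerate}
\item[(P1)] $0\in\Phi_n$ and $\Phi_0=\{0\}$;
\item[(P2)] $\Phi_n\subset\Phi_{n+1}$;
\item[(P3)] $a\Phi_n=\Phi_n$ whenever $a\ne0$;
\item[(P4)] $\Phi_n+\Phi_n\subset\Phi_{cn}$;
\item[(P5)] if $1\in S$ and $p<\infty$, then $\bigcup_n\Phi_n$ is dense in $L^p$;
\item[(P6)] if $\cX\in\{\cN,\cC\}$, then the infimum defining $E_n^{\cX}(f)$ is attained for every $f\in L^p$.
\end{enumerate}
\end{theorem}

\begin{proof}
(P1) and (P2) hold by definition, (P3) follows by scaling $Z$, and (P4) is Proposition~\ref{sums}. For (P5) and (P6), see Appendix~\ref{appB}.
\end{proof}

\section{The Roles of Factorization and Refinement}\label{sec:role}

The block sum \eqref{eq:sum} alone cannot control $\cC$. Networks with widths $(n,1,1)$ and $(1,n,1)$ have $O(n)$ parameters, while their block sum has more than $n^2$. The factorization \eqref{eq:brackets} removes this obstacle by allowing us to replace $\cC$ with $\cQ$, which does not couple neighboring levels. The price is a larger constant in (P4) for $\cC$ than the one obtained in \cite{AN}. The same step explains the exponent $\alpha/2$: the measure $\cN$ is the $\ell^1$-norm of the widths, and $\cC$ is equivalent, after minimization, to their squared $\ell^2$-norm.

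Closedness under dilation enters the main proof only through the equation $\varphi=M\varphi$ in \eqref{eq:pad}. The inequalities behind the three embeddings therefore hold for every finite-dimensional $S$. The hypothesis is used only to prove the quasi-triangle inequality.

\appendix

\section{Proofs for Section~\ref{sec:tens}}\label{appA}

\begin{proof}[Proof of Proposition~\ref{basic}]
(i) We argue as in \cite{AN}. The map is bijective because the pieces of $f$ can be prescribed freely. Splitting the integral gives $\|f\|_p^p=b^{-d}\sum_j\|f_{d,j}\|_p^p$, and likewise $\|f\|_\infty=\max_j\|f_{d,j}\|_\infty$. This is the isometry. On an elementary tensor these expressions factor, which is the crossnorm property.

It remains to bound product functionals. Let $p\ge1$, with conjugate exponent $p'$, and let $a_\nu\in\R^{I_b}$ and $\lambda\in(L^p)^*$. H\"older's inequality gives
\[
\Big|b^{-d}\sum_j a_1(j_1)\cdots a_d(j_d)\,\lambda(f_{d,j})\Big|
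\le\|a_1\|_{p'}\cdots\|a_d\|_{p'}\,\|\lambda\|\,\|f\|_p ,
\]
as required. For $p<1$ there is nothing to check, since $(L^p)^*=\{0\}$.

(ii) The inclusions follow from the hypothesis on $S$ and the identity
\begin{equation}\label{eq:pieces}
f_{d+1,\,bj+i}=f_{d,j}\big((i+\cdot)/b\big).
\end{equation}
If $1\in S$, then $\bigcup_dV_d$ contains all step functions with $b$-adic breakpoints. These approximate every continuous function on $[0,1]$ uniformly, and continuous functions are dense in $L^p$ for $0<p<\infty$.
\end{proof}

\section{Proofs for Section~\ref{sec:spaces}}\label{appB}

Let $U_\nu(f)=\operatorname{span}\{f_{\nu,j}:0\le j<b^\nu\}$ and $\rho_\nu(f)=\dim U_\nu(f)$. These numbers are the ranks of $f$ in the sense of \cite{AN}. The next lemma is the usual representation theorem for tensor trains \cite{Os} in our notation.

\begin{lemma}[Representable Functions]\label{repr}
A function $f$ has a network of level $d$ and widths $r_1,\dots,r_d$ if and only if $f\in V_d$ and $\rho_\nu(f)\le r_\nu$ for $1\le\nu\le d$.
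\end{lemma}

\begin{proof}
If $f=A_1\cdots A_dZ\varphi$, then $U_\nu(f)$ lies in the span of the $r_\nu$ entries of $A_{\nu+1}\cdots A_dZ\varphi$. For $\nu=d$ this span lies in $S$.

Conversely, let $u_0=f$, and let $u_\nu$ be a column of length $r_\nu$ whose entries span $U_\nu(f)$. By \eqref{eq:pieces}, the entries of $u_{\nu-1}((i+\cdot)/b)$ lie in $U_\nu(f)$. So $u_{\nu-1}=A_\nu u_\nu$ for some core $A_\nu$. Finally, $u_d=Z\varphi$ for some matrix $Z$, because $U_d(f)\subset S$.
\end{proof}

\begin{proof}[Proof of (P5) and (P6) in Theorem~\ref{props}]
By Lemma~\ref{repr}, $\bigcup_n\Phi_n=\bigcup_dV_d$. Thus (P5) follows from Proposition~\ref{basic}(ii).

The measures $\cN$ and $\cC$ depend only on $(d,r_1,\dots,r_d)$. Finitely many such tuples have complexity at most $n$, and all of them have $d\le n$. For each tuple, the set in Lemma~\ref{repr} is closed in $V_d$. Indeed, the coordinates of the pieces $f_{\nu,j}\in V_{d-\nu}$ form a matrix that depends linearly on $f$, and $\rho_\nu(f)\le r_\nu$ says that its minors of order $r_\nu+1$ vanish. Hence $\Phi_n$ is a non-empty closed subset of the finite-dimensional space $V_n$. A minimizing sequence for $E_n^{\cX}(f)$ is bounded, so it has a subsequence converging in $\Phi_n$. The limit attains the infimum, since $\|g-g'\|_p^{\min\{1,p\}}$ is a metric.
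\end{proof}

\begin{remark}[Complexity at the Minimal Level]
Section 3.3 of \cite{AN} also expresses $\cN$ and $\cC$ through the network with the least possible level $d_0\ge1$ and widths $\rho_\nu(f)$. Denote these values by $\cN_0(f)$ and $\cC_0(f)$, for $f\ne0$. By Lemma~\ref{repr}, every network for $f$ has $d\ge d_0$ and $r_\nu\ge\rho_\nu(f)$. Moreover, $\rho_{d_0}(f)\le m$. It follows that $\cN_0=\cN$ and $\cC\le\cC_0\le m\,\cC$. Both conventions thus give the same classes with equivalent quasi-norms, and Main Result~\ref{main} holds for either.
\end{remark}

\begin{remark}[The Constant in the Last Inclusion]
Proposition~\ref{compare} gives $\Phi_n^{\cN}\subset\Phi^{\cC}_{(b+m)n^2}$, whereas \cite[Proposition 3.18]{AN} has the index $bn^2+bm$. That index can be too small. Let $b=2$, let $S$ be the polynomials of degree less than $m$, with $m\ge27$, and let $f\in V_2$ have the pieces $1,y,y^2,y^3$. Then $f\notin V_1$, $\rho_1(f)=2$, $\rho_2(f)=4$, and $\rho_\nu(f)\ge4$ for $\nu>2$. By Lemma~\ref{repr}, $\cN(f)=6$ and $\cC(f)=20+4m>72+2m$. The embeddings do not depend on this constant.
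\end{remark}

\end{document}
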